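\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dinf}{\partial_\infty}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Cubulated hyperbolic groups with sphere boundary]{On cubulated hyperbolic groups with sphere boundary: a short proof}
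\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bregman and Incerti-Medici: a hyperbolic group with boundary $S^{n-1}$, $n\neq 5$, has a finite-index subgroup acting freely, properly and cocompactly on $\R^n$, as long as locally flat limit spheres of quasi-convex subgroups separate its boundary points. We keep Markovic's plan of extending the boundary action to the ball. One explicit tiling of the ball replaces both the uniformization of Sierpinski spaces and the theory of $G$-complexes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cannon's conjecture predicts that a hyperbolic group $G$ with $\dinf G\cong S^2$ acts geometrically on $\Hy^3$. Markovic \cite{Mar13} proved this when limit sets of quasi-convex surface subgroups separate the points of $\dinf G$, and Ha\"issinsky \cite{Hai15} proved it for all cubulated $G$. A proof of the full conjecture was recently announced in \cite{OAI26a}. Markovic suggested that his method might also produce manifolds in higher dimensions, and Bregman and Incerti-Medici \cite{BIM24} carried this out. In dimension four their result reads as follows.

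\begin{theorem}[Bregman--Incerti-Medici]\label{thm:S3}
Suppose that $G$ is hyperbolic, that $\dinf G\cong S^3$, and that $H_1,\ldots,H_k\leq G$ are quasi-convex, codimension-1 subgroups whose limit sets are locally flat $2$-spheres. If any two points of $\dinf G$ are separated by a translate of one of these spheres, then $G$ is virtually the fundamental group of a closed, orientable $4$-manifold with universal cover $\R^4$.
\end{theorem}

Here a subset \emph{separates} two points if they lie in different components of its complement, and a codimension-1 submanifold is \emph{locally flat} if it is a hyperplane in a suitable chart around each of its points.

The examples of Gromov--Thurston \cite{GT87} show that above dimension three, a sphere boundary no longer leads to a real hyperbolic structure, so one asks only for an aspherical manifold. For torsion-free $G$ with $\dinf G\cong S^{n-1}$ and $n\geq 6$, Bartels--L\"uck--Weinberger \cite{BLW10} obtain such a manifold by surgery, with no assumption on subgroups. We will not use their theorem. Like \cite{BIM24}, we treat all $n\neq 5$ together. The following statement contains Theorem \ref{thm:S3} and \cite[Theorem 1.2]{BIM24}, and our purpose is to give a simpler proof of it.

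\begin{theorem}[Bregman--Incerti-Medici]\label{thm:main}
Suppose that $G$ is hyperbolic and $\dinf G\cong S^{n-1}$, where $n\neq 5$. Let $H_1,\ldots,H_k\leq G$ be quasi-convex, codimension-1 subgroups such that:
\begin{enumerate}
\item Any two distinct points of $\dinf G$ are separated by some translate $g\,\dinf H_i$, $g\in G$.
\item Every $\dinf H_i\subset \dinf G$ is a locally flat sphere of dimension $n-2$.
\end{enumerate}
Then some torsion-free subgroup $\Gamma\leq G$ of finite index is the fundamental group of a closed, orientable $n$-manifold with universal cover $\R^n$.
\end{theorem}

The plan of the proof is Markovic's. Under a finite-index subgroup, the translates of the limit sets fall into finitely many orbits of disjoint spheres. Each orbit is spanned by disks that cut the $n$-ball into smaller balls, and an action on the whole ball can be copied into these pieces. Doing this once for each orbit makes the action proper on the open ball. Most of the work in \cite{BIM24} goes into two steps of this plan, and these are the steps we change.

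The first is to find the disks. In \cite[\S 4]{BIM24} all the spheres in an orbit are made round at once, using Cannon's uniqueness theorem for Sierpinski spaces \cite{Can73} and a higher-dimensional triod theorem. We leave the spheres where they are, and span each by the graph of a distance function over one of its two sides. These graphs are automatically disjoint, and the regions between them are visibly balls (Figure \ref{fig:tile}).

The second is to prove properness. In \cite{Mar13} and in \cite[\S 3 and Appendix A]{BIM24} this is done with $G$-complexes, which are actions on closed subsets of the ball, by controlling stabilizers and the convergence property under refinement. All of our actions are defined on the whole ball, and we ask only the last one to be a convergence action. We follow a single sequence of group elements along which convergence fails, and show that each orbit of spheres confines a subsequence to one coset of a stabilizer (Lemma \ref{lem:descent}). These stabilizers intersect trivially, so there is no such sequence.

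We use three of the external results used in \cite{BIM24}: separability of quasi-convex subgroups, the generalized Schoenflies theorem, and topological rigidity in dimension $n-1$. Compactness of quotients comes from a theorem of Bestvina--Mess. Rigidity is the only reason to exclude $n=5$, and a counterexample to it in dimension four, with hyperbolic fundamental group, has been announced in \cite{OAI26b}.

\subsection{Overview of the paper}
Section \ref{sec:prelim} produces the subgroup $\Gamma$ and an equivariant reflection in each sphere. The ideas there come from \cite{Mar13,BIM24}, and we include proofs. Section \ref{sec:tiling} constructs the tiling. In Section \ref{sec:refining} we use it to modify an action on the ball, by Markovic's refinement formula, and prove the lemma on sequences. Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Preliminary reductions}\label{sec:prelim}

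Until Section \ref{sec:proof} we assume $n\geq 3$. Let $B\subset\R^n$ be the closed unit ball and $S$ its boundary sphere, both with the Euclidean metric. We identify $\dinf G$ with $S$. Groups act on the left by homeomorphisms. A family of sets is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$. A sequence of non-empty sets \emph{shrinks to} a point $p$ if it is eventually contained in every neighborhood of $p$.

\subsection{Convergence actions}

\begin{definition}
A sequence $(g_m)$ of homeomorphisms of a compact metric space $X$ \emph{has poles} $(a,b)\in X\times X$ if $g_m\to a$ uniformly on compact subsets of $X\setminus\{b\}$. An action on $X$ is a \emph{convergence action} if every sequence of distinct group elements has a subsequence with poles.
\end{definition}

By compactness, $(g_m)$ fails to have poles $(a,b)$ exactly when, along some subsequence, there are points $p_m\in X$ with
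\begin{equation}\label{eq:failure}
p_m\to p\neq b\qquad\text{and}\qquad g_mp_m\to q\neq a.
\end{equation}
In particular, $(g_m)$ has poles $(a,b)$ if and only if $(g_m^{-1})$ has poles $(b,a)$. The action of $G$ on $\dinf G$ is a convergence action, and the positive powers of an element $g$ of infinite order have poles $(g^+,g^-)$ with $g^+\neq g^-$; see \cite{Bow99}.

\begin{lemma}\label{lem:poles}
Let $C,C'\subset X$ be closed sets with more than one point. If $(g_m)$ has poles $(a,b)$ and $g_mC=C'$ for all $m$, then $b\in C$ and $a\in C'$.
\end{lemma}

\begin{proof}
If $b\notin C$, then the constant sequence $g_mC=C'$ shrinks to $a$, which is absurd. The same argument applied to $(g_m^{-1})$ gives $a\in C'$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $H$ be a torsion-free hyperbolic group with $\dinf H\cong S^{d-1}$, acting on a compact metric space and preserving an open subset $\Omega\cong\R^d$. Suppose that every sequence of distinct elements of $H$ has a subsequence with both poles outside $\Omega$. Then $H$ acts freely and properly discontinuously on $\Omega$, and $\Omega/H$ is a closed manifold.
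\end{lemma}

\begin{proof}
If $K\subset\Omega$ is compact and $(h_m)$ has both poles outside $\Omega$, then $h_mK$ shrinks to a point outside $K$. Hence only finitely many $h\in H$ satisfy $hK\cap K\neq\emptyset$. The action is thus properly discontinuous, and it is free because $H$ is torsion-free. So $\Omega/H$ is a connected $d$-manifold and a $K(H,1)$. By Bestvina--Mess \cite[Corollary 1.3]{BM91}, a torsion-free hyperbolic group with boundary $S^{d-1}$ is a Poincar\'e duality group of dimension $d$. Therefore $H_d(\Omega/H;\Z/2)\neq 0$, and $\Omega/H$ is compact.
\end{proof}

\subsection{Disjoint walls}

A \emph{wall} is a locally flat $(n-2)$-sphere $\Lambda\subset S$. By the generalized Schoenflies theorem \cite{Maz59,Bro60,Bro62}, the closures of the two components of $S\setminus\Lambda$ are closed $(n-1)$-balls with boundary $\Lambda$. We call them the \emph{sides} of $\Lambda$. For a side $D$, we write $\partial D$ for its wall, $\interior D=D\setminus\partial D$, and $D^*$ for the opposite side. Walls are connected, since $n\geq 3$.

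The next statement combines \cite[Theorem 1.4]{BW12} and \cite[Corollary 1.2]{Ago13}.

\begin{theorem}[Bergeron--Wise, Agol]\label{thm:separable}
Let $G$ be a non-elementary hyperbolic group in which any two distinct boundary points are separated by the limit set of a quasi-convex, codimension-1 subgroup. Then $G$ acts properly and cocompactly on a CAT(0) cube complex, and every quasi-convex subgroup of $G$ is an intersection of finite-index subgroups.
\end{theorem}

For the rest of this section, $G$ and $H_1,\ldots,H_k$ are as in Theorem \ref{thm:main}. Put $\Lambda_i=\dinf H_i$, and let $\calW_G$ be the set of all walls $g\Lambda_i$, where $g\in G$ and $1\leq i\leq k$. The following argument is standard; compare \cite{GMRS98} and \cite[\S 2]{Mar13}.

\begin{lemma}\label{lem:disjoint}
The family $\calW_G$ is null. Moreover, there is a torsion-free subgroup $\Gamma\leq G$ of finite index, preserving the orientation of $S$, such that for every $\Lambda\in\calW_G$:
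\begin{enumerate}[(i)]
\item If $g\in\Gamma$ and $g\Lambda\cap\Lambda\neq\emptyset$, then $g$ preserves each side of $\Lambda$.
\item $\Stab_\Gamma(\Lambda)$ is a hyperbolic group with boundary $S^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a subgroup of index at most two, which does not change $\Lambda_i$, we may assume that $H_i$ preserves each side of $\Lambda_i$. Fix a Cayley graph of $G$. By quasi-convexity there is a constant $R$ such that every geodesic line with both ends in $g\Lambda_i$ stays within $R$ of $gH_i$. A line joining two points of $S$ at distance at least $\epsilon$ meets a ball about the identity whose radius depends only on $\epsilon$. Only finitely many cosets $gH_i$ come within $R$ of this ball, so $\calW_G$ is null.

If $g\Lambda_i$ meets $\Lambda_i$, then some line with ends in $g\Lambda_i$ shares an end with some line with ends in $\Lambda_i$. Two such lines come within a uniform distance of each other, and hence so do $gH_i$ and $H_i$. Thus $g\in H_iFH_i$, for a finite set $F\subset G$ independent of $g$. By Theorem \ref{thm:separable} there is a finite-index subgroup $G_i\supset H_i$ with $G_i\cap F\subset H_i$. It follows that every $g\in G_i$ with $g\Lambda_i\cap\Lambda_i\neq\emptyset$ lies in $H_i$.

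Theorem \ref{thm:separable} also shows that $G$ is residually finite, and a hyperbolic group has finitely many conjugacy classes of torsion elements. So we may choose a torsion-free, orientation-preserving, normal subgroup $\Gamma\leq G$ of finite index that is contained in every $G_i$. Let $\Lambda=t\Lambda_i$. If $g\in\Gamma$ and $g\Lambda\cap\Lambda\neq\emptyset$, then $t^{-1}gt$ lies in $G_i$, and therefore in $H_i$. This proves (i). It also shows that $\Stab_\Gamma(\Lambda)=\Gamma\cap tH_it^{-1}$, which has finite index in $tH_it^{-1}$. This proves (ii).
\end{proof}

\subsection{Topological rigidity and reflections}

The following theorem is classical for $d=2$. For $d=3$ it is a consequence of geometrization (see \cite[Theorem 0.7]{KL09}), and for $d\geq 5$ it is due to Bartels--L\"uck \cite[Theorem A]{BL12}.

\begin{theorem}\label{thm:borel}
Let $d\geq 2$ and $d\neq 4$. Any homotopy equivalence between closed, orientable, aspherical $d$-manifolds with hyperbolic fundamental group is homotopic to a homeomorphism.
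\end{theorem}

\begin{definition}
Let $\Gamma$ act on $S$. A \emph{mirror system} for $\Gamma$ is a non-empty, $\Gamma$-invariant, null family $\calW$ of pairwise disjoint walls, together with involutions $r_\Lambda\in\Homeo(S)$, $\Lambda\in\calW$. We require that $r_\Lambda$ fix $\Lambda$ pointwise and exchange its two sides, and that $r_{g\Lambda}=g\,r_\Lambda\, g^{-1}$ for all $g\in\Gamma$.
\end{definition}

The next lemma corresponds to \cite[Proposition 3.6]{Mar13} and \cite[Lemma 5.2]{BIM24}. It is the only place where we need $n\neq 5$.

\begin{lemma}\label{lem:mirrors}
Let $\Gamma$ be as in Lemma \ref{lem:disjoint}. Then every $\Gamma$-orbit in $\calW_G$ can be made into a mirror system.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:disjoint}, the orbit of $\Lambda\in\calW_G$ is a null family of pairwise disjoint walls, and $H=\Stab_\Gamma(\Lambda)$ preserves the sides $D,D^*$ of $\Lambda$. The poles of any sequence in $H$ lie in $\Lambda$, by Lemma \ref{lem:poles}. By Lemma \ref{lem:closed}, the quotients of $\interior D$ and $\interior D^*$ by $H$ are closed, orientable, aspherical $(n-1)$-manifolds with fundamental group $H$. Apply Theorem \ref{thm:borel} to a homotopy equivalence inducing the identity of $H$, and lift. This gives an $H$-equivariant homeomorphism $\sigma\colon\interior D\to\interior D^*$. Define $r$ to be $\sigma$ on $\interior D$, $\sigma^{-1}$ on $\interior D^*$, and the identity on $\Lambda$. Then $r$ is an involution commuting with $H$.

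To see that $r$ is continuous, let $x_m\in S\setminus\Lambda$ converge to $x\in\Lambda$. Choose a compact set $K\subset S\setminus\Lambda$ with $rK=K$ and $HK=S\setminus\Lambda$, and choose $h_m\in H$ with $x_m\in h_mK$. Then $rx_m\in h_mK$ as well. No element occurs infinitely often among the $h_m$, so every subsequence has a further subsequence with poles in $\Lambda$. Along the latter, $h_mK$ shrinks to a point, which must be $x$. Hence $rx_m\to x$.

Finally, set $r_{g\Lambda}=grg^{-1}$ for $g\in\Gamma$. This is well defined because $r$ commutes with $H$.
\end{proof}

\section{Tiling the ball}\label{sec:tiling}

In this section and the next, we fix a group $\Gamma$ acting on $S$ and one mirror system $\calW$ for $\Gamma$. All walls and sides are those of $\calW$, and we abbreviate $r_{\partial D}$ to $r_D$. We will use the following observation several times.
\begin{equation}\label{eq:side}
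\text{If a wall is contained in a side $D$, then so is one of its own sides.}
\end{equation}
Indeed, unless the wall is $\partial D$, it misses the connected set $D^*$, so one of its sides misses $D^*$.

\subsection{Stars}

The tiles will be indexed by the vertices of the tree dual to $\calW$. We describe these vertices directly.

\begin{definition}
A \emph{star} is a family $v$ of pairwise disjoint sides such that every wall is contained in a member of $v$. Its \emph{core} is the closed set
\[C_v=S\setminus\bigcup_{D\in v}\interior D.\]
\end{definition}

The group $\Gamma$ acts on the set $V$ of all stars, and $gC_v=C_{gv}$.

\begin{lemma}\label{lem:stars}
A core has more than one point, and no wall separates two of its points. Two stars with a common member are equal.
\end{lemma}

\begin{proof}
The core $C_v$ contains $\partial D$ for each $D\in v$. By \eqref{eq:side}, every wall has a side contained in a member of $v$, and $C_v$ misses the interior of this side. This proves the first statement.

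Suppose $D\in u\cap v$, and let $E\in u\setminus\{D\}$. The wall $\partial E$ misses $D$, so it lies in some $F\in v\setminus\{D\}$. By \eqref{eq:side}, $F$ contains $E$ or $E^*$. Since $E^*$ contains $D$ and $F$ misses $D$, we have $E\subset F$. By symmetry, $F$ is contained in a member of $u$, which can only be $E$. Thus $E=F\in v$. This shows $u\subset v$, and likewise $v\subset u$.
\end{proof}

\subsection{Tiles}

We now show that $B$ can be assembled from copies of itself, one for each star, glued along sides by the reflections.

\begin{proposition}\label{prop:tiling}
There are embeddings $\Phi_v\colon B\to B$, $v\in V$, whose images $U_v$, called \emph{tiles}, have the following properties:
\begin{enumerate}[(i)]
\item The family $(U_v)_{v\in V}$ is null and covers $B\setminus S$.
\item $U_v\cap S=C_v$, and $\Phi_v$ is the identity on $C_v$.
\item For $u\neq v$, we have $\Phi_u(x)=\Phi_v(y)$ if and only if there is a side $D\in u$ such that $D^*\in v$, $x\in D$ and $y=r_Dx$.
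\end{enumerate}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (1,0)--(6,3)--(11,0)--(9.5,0)--(8,0.9)--(6.5,0)--(5.5,0)--(3.75,1.05)--(2,0)--cycle;
\draw (0,0)--(12,0) node[right]{$S$};
\draw[thick] (1,0)--(6,3)--(11,0);
\draw[thick] (2,0)--(3.75,1.05)--(5.5,0);
\draw[thick] (6.5,0)--(8,0.9)--(9.5,0);
\draw (3,0)--(3.7,0.42)--(4.4,0);
\node at (6,1.7) {$U_{v(D)}$};
\node at (8.9,1.8) {$f_D$};
\node at (7.1,0.75) {$f_E$};
\draw[|-|] (6.5,-0.25)--(9.5,-0.25) node[midway,below]{$E$};
\draw[|-|] (1,-0.95)--(11,-0.95) node[midway,below]{$D$};
\end{tikzpicture}
\caption{A tile lies below the graph of $f_D$ and above the graphs belonging to the children of $D$. Height represents distance from $S$.}
\label{fig:tile}
\end{figure}

\begin{proof}
\emph{Step 1: Listing the stars.} Fix a wall $\Lambda_0$. Call a side \emph{inner} if it misses $\Lambda_0$, and declare one of the two sides of $\Lambda_0$ to be inner as well. Every wall then has exactly one inner side. Since walls are disjoint, a side properly contained in a side $D$ lies in $\interior D$. In particular, a side contained in an inner side is inner.

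Any two inner sides $D,E$ are nested or disjoint. For if $\partial E\subset D$, then $E\subset D$ by \eqref{eq:side}. Otherwise the connected set $D$ misses $\partial E$, so it lies in $E$ or misses $E$.

The inner sides form a null family. Indeed, let $E$ be inner, and suppose that $\partial E$ lies in a round cap $Q\subset S$ with $\diam Q<\diam\Lambda_0$. The connected set $S\setminus Q$ misses $\partial E$ and meets $\Lambda_0\subset S\setminus E$, so $E\subset Q$. In particular, an inner side is contained in only finitely many others.

Let $\calD$ consist of the inner sides together with $S$ itself. The \emph{children} of $D\in\calD$ are the maximal inner sides properly contained in $D$. Put
\[v(S)=\{\text{children of }S\},\qquad v(D)=\{\text{children of }D\}\cup\{D^*\}\quad\text{for }D\neq S.\]
The children of $D$ are pairwise disjoint, and every inner side properly contained in $D$ lies in one of them. Together with \eqref{eq:side}, this shows that $v(D)$ is a star. Every side belongs to one of these stars: an inner side $E$ is a child of the smallest member of $\calD$ properly containing it, and $E^*\in v(E)$. By Lemma \ref{lem:stars}, the map $D\mapsto v(D)$ is therefore onto $V$. It is one-to-one, because $D$ is determined by the non-inner members of $v(D)$.

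\medskip
\emph{Step 2: Constructing the tiles.} For $x\in S$ and $t\in[0,1]$, write $[x,t]=(1-t)x\in B$. Define functions on $S$ by
\[f_S\equiv 1,\qquad f_D(x)=\tfrac13\dist(x,D^*)\quad\text{for $D$ inner}.\]
For inner $D$, the function $f_D$ is positive exactly on $\interior D$, and $f_D\leq\frac13\diam D<1$. The main point is that
\begin{equation}\label{eq:monotone}
f_E<f_D\ \text{ on $E$, whenever $D,E\in\calD$ and $E\subsetneq D$.}
\end{equation}
This is clear if $D=S$. Otherwise $D^*\subset\interior E^*$, so a point of $D^*$ nearest to $x\in E$ can be moved closer to $x$ without leaving $E^*$.

For $D\in\calD$, let $h_D$ be the supremum of the functions $f_E$ over the children $E$ of $D$, with $h_D=0$ if there are none. This function is $\frac13$-Lipschitz, equals $f_E$ on each child $E$, and vanishes elsewhere. By \eqref{eq:monotone}, we have $h_D<f_D$ on $D$, except on the boundary of an inner side $D$, where both functions vanish. Set
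\[U_{v(D)}=\{[x,t]\mid x\in D,\ h_D(x)\leq t\leq f_D(x)\}.\]
Consider the continuous surjection
\[D\times[0,1]\to U_{v(D)},\qquad (x,s)\mapsto[x,\,(1-s)h_D(x)+sf_D(x)].\]
If $D=S$, it collapses $S\times\{1\}$ to a point. If $D$ is inner, and hence a closed $(n-1)$-ball, it collapses each interval $\{x\}\times[0,1]$ with $x\in\partial D$ to a point. It makes no other identifications. In both cases, then, $U_{v(D)}$ is a closed $n$-ball. Its boundary sphere is the graph of $h_S$ in the first case. In the second case it is the union of the graphs of $h_D$ and $f_D$ over $D$, which meet exactly in $\partial D$. Consequently
\begin{equation}\label{eq:phi}
\Phi_{v(D)}(x)=\begin{cases}[x,\,h_D(x)] & \text{if } x\in D,\\ [r_Dx,\,f_D(r_Dx)] & \text{if $D\neq S$ and }x\in D^*\end{cases}
\end{equation}
defines a homeomorphism from $S$ onto this boundary sphere. Extend it by coning to a homeomorphism $\Phi_{v(D)}\colon B\to U_{v(D)}$.

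\medskip
\emph{Step 3: Checking the properties.} For inner $D$, every point of $U_{v(D)}$ is within $\frac13\diam D$ of $D$, so the tiles form a null family. Given $[x,t]$ with $t>0$, only finitely many $D\in\calD$ satisfy $f_D(x)\geq t$, and $S$ is one of them. For a minimal such $D$ we have $x\in D$ and $h_D(x)<t$, so $[x,t]\in U_{v(D)}$. This proves (i).

Both $U_{v(D)}\cap S$ and $C_{v(D)}$ are equal to $\{x\in D\mid h_D(x)=0\}$, so (ii) follows from \eqref{eq:phi}.

If $E$ is a child of $D$ and $x\in E$, then \eqref{eq:phi} gives
\begin{equation}\label{eq:glue}
\Phi_{v(D)}(x)=[x,f_E(x)]=\Phi_{v(E)}(r_Ex).
\end{equation}
The only stars containing $E$ and $E^*$ are $v(D)$ and $v(E)$, respectively, and the condition in (iii) is symmetric in $(u,x)$ and $(v,y)$. So \eqref{eq:glue} proves the ``if'' part of (iii). Conversely, suppose that $U_{v(D)}$ and $U_{v(E)}$ share a point $[x,t]$, where $D\neq E$. Only $U_{v(S)}$ contains the origin, so $t<1$ and $x\in D\cap E$. We may thus assume $E\subsetneq D$. If $E'$ is the child of $D$ containing $E$, then
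\[f_{E'}(x)=h_D(x)\leq t\leq f_E(x).\]
By \eqref{eq:monotone}, this forces $E'=E$ and $t=f_E(x)$. The common point is therefore of the form \eqref{eq:glue}. Since each $\Phi_v$ is injective, (iii) follows.
\end{proof}

\section{Refining an action}\label{sec:refining}

An \emph{extension} is an action $\rho$ of $\Gamma$ on $B$ that restricts to the given action on $S$. The tiling depends on choices that are not $\Gamma$-invariant, but the gluing rule in Proposition \ref{prop:tiling}(iii) is invariant. This allows us to copy any extension into the tiles. Formula \eqref{eq:refine} below is the one Markovic uses to refine $G$-complexes; see also \cite[\S 3.3]{BIM24}.

\begin{lemma}\label{lem:refine}
For every extension $\rho$ there is an extension $\rho'$ such that
\begin{equation}\label{eq:refine}
\rho'(g)\circ\Phi_v=\Phi_{gv}\circ\rho(g)\qquad\text{for all $g\in\Gamma$ and $v\in V$.}
\end{equation}
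\end{lemma}

We call $\rho'$ the \emph{refinement of $\rho$ along $\calW$}. Note that $\rho'(g)U_v=U_{gv}$.

\begin{proof}
Define $\rho'(g)$ to be $g$ on $S$, and by \eqref{eq:refine} on each tile. These sets cover $B$, and we check that the definitions agree where they overlap. On $U_v\cap S=C_v$ they agree by Proposition \ref{prop:tiling}(ii), because $gC_v=C_{gv}$. Suppose that $\Phi_u(x)=\Phi_v(y)$ with $u\neq v$. By (iii), there is a side $D$ with $x\in D\in u$, $D^*\in v$ and $y=r_Dx$. Then $gx\in gD\in gu$, $(gD)^*\in gv$ and $gy=r_{gD}(gx)$. Hence $\Phi_{gu}(gx)=\Phi_{gv}(gy)$, again by (iii). So $\rho'(g)$ is well defined. The formulas show that $\rho'(1)$ is the identity and $\rho'(gg')=\rho'(g)\rho'(g')$.

It remains to show that $\rho'(g)p_m\to\rho'(g)p$ whenever $p_m\to p$. The map $\rho'(g)$ is continuous on $S$ and on each tile, and these sets are closed. Passing to subsequences, we may therefore assume that $p_m\in U_{v_m}$ with the $v_m$ distinct. As the tiles are null, $U_{v_m}$ shrinks to $p$. Choose $c_m\in C_{v_m}$. Then $c_m\to p$, so $p\in S$ and $gc_m\to gp$. The tiles $U_{gv_m}$ are also distinct and contain $gc_m$, so they shrink to $gp$. They contain $\rho'(g)p_m$, which therefore converges to $gp=\rho'(g)p$.
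\end{proof}

The next lemma takes the place of the results on stabilizers and convergence proved in \cite[Appendix A]{BIM24}.

\begin{lemma}\label{lem:descent}
Let $\rho'$ be the refinement of $\rho$ along $\calW$. Suppose that a sequence $(g_m)$ in $\Gamma$ has poles $(a,b)$ on $S$, but that $(\rho'(g_m))$ does not have poles $(a,b)$ on $B$. Then, after passing to a subsequence, there is a star $v$ such that $g_mv$ is independent of $m$, and $(\rho(g_m))$ does not have poles $(a,b)$ on $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:failure}, after passing to a subsequence there are points $p_m\in B$ with
\[p_m\to p\neq b\qquad\text{and}\qquad q_m:=\rho'(g_m)p_m\to q\neq a.\]
Only finitely many $p_m$ lie in $S$, since $(g_m)$ has poles $(a,b)$ there. So we may assume that $p_m\in U_{v_m}$ and $q_m\in U_{w_m}$, where $w_m=g_mv_m$. We may also assume that each of the sequences $(v_m)$ and $(w_m)$ is either constant or injective.

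Suppose $(v_m)$ is injective. Then $U_{v_m}$ shrinks to $p$, and so does $C_{v_m}\subset S$. Since $p\neq b$, the cores $C_{w_m}=g_mC_{v_m}$ shrink to $a$. A core has more than one point, so $(w_m)$ is not constant. It is thus injective, and $U_{w_m}$ shrinks to $q$. This gives $q=a$, a contradiction. Hence $v_m=v$ is constant. The same argument, applied to $g_m^{-1}$ and $q_m$, shows that $w_m=w$ is constant.

Now $g_mC_v=C_w$ for all $m$, so $b\in C_v$ and $a\in C_w$ by Lemma \ref{lem:poles}. Therefore $\Phi_v(b)=b$ and $\Phi_w(a)=a$. Put $x_m=\Phi_v^{-1}(p_m)$. By \eqref{eq:refine},
\[x_m\to\Phi_v^{-1}(p)\neq b\qquad\text{and}\qquad\rho(g_m)x_m=\Phi_w^{-1}(q_m)\to\Phi_w^{-1}(q)\neq a.\]
So $(\rho(g_m))$ does not have poles $(a,b)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $n\leq 2$ are classical. If $n=1$ then $G$ is virtually $\Z$, and if $n=2$ then $G$ is virtually the fundamental group of a closed, orientable hyperbolic surface \cite{Tuk88,Gab92,CJ94}. Assume $n\geq 3$.

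Let $\Gamma$ be the subgroup from Lemma \ref{lem:disjoint}. As it has finite index, it has finitely many orbits $\calW_1,\ldots,\calW_\ell$ in $\calW_G$. By Lemma \ref{lem:mirrors}, each of them is a mirror system. Let $\rho_0$ be the extension obtained by coning off the action on $S$. For $1\leq j\leq\ell$, let $\rho_j$ be the refinement of $\rho_{j-1}$ along $\calW_j$.

We claim that if a sequence $(g_m)$ of distinct elements of $\Gamma$ has poles $(a,b)$ on $S$, then $(\rho_\ell(g_m))$ has poles $(a,b)$ on $B$. Suppose not, and apply Lemma \ref{lem:descent} to $\rho_\ell,\rho_{\ell-1},\ldots,\rho_1$ in turn. After passing to a subsequence, we obtain for each $j$ a star $v_j$ of $\calW_j$ such that $g_mv_j$ is independent of $m$. Then $g=g_1^{-1}g_2$ fixes every $v_j$, and it has infinite order because $\Gamma$ is torsion-free. By Lemma \ref{lem:poles}, applied to the powers of $g$, the distinct points $g^+$ and $g^-$ lie in every core $C_{v_j}$. By Lemma \ref{lem:stars}, no wall of $\calW_1\cup\cdots\cup\calW_\ell=\calW_G$ separates them. This contradicts hypothesis (1) and proves the claim.

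Thus $\rho_\ell$ is a convergence action on $B$ with poles in $S$. Since $\dinf\Gamma\cong S^{n-1}$, Lemma \ref{lem:closed} applies with $\Omega=B\setminus S$. The quotient $M=\Omega/\rho_\ell(\Gamma)$ is a closed $n$-manifold with fundamental group $\Gamma$ and universal cover $\Omega\cong\R^n$. It is orientable, because $\Gamma$ preserves the orientation of $S$ and hence that of $B$.
\end{proof}

\end{document}
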